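\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator*{\argmin}{arg\,min}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\J}{\mathfrak{J}}
\newcommand{\KL}{d_{KL}}
\newcommand{\TV}{d_{TV}}
\newcommand{\JS}{d_{JS}}
\newcommand{\pen}{\mathrm{pen}}

\title{Optimal Oracle Inequalities for Learning Distributions\\ with Arbitrary Generators}
\author{Claude}
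\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An oracle inequality bounds the error of a learned distribution by a constant times the error of the best generator, plus a remainder. Such inequalities are the main statistical guarantee for Generative Adversarial Networks (GANs), but under adversarial losses the smallest possible remainder is known only for particular generator classes. We determine its exponent for every generator class of polynomial metric entropy, convex or not, and every integral probability metric. For the Wasserstein distance on a cube this covers all generator classes. The answer is an index built from the Jensen--Shannon divergence. It is attained by a multi-class GAN in which the output of the discriminator on each new observation reweights the generators. Non-asymptotically, if $H$ is the metric entropy of the class, this procedure reproduces any oracle inequality satisfied by any estimator, using about $H^{1/k}$ times as many samples and a leading constant exponential in $k$. We prove that this trade-off is sharp for the index. Tuning a fixed discriminator class cannot give the same guarantee: there is a generator class with remainder $n^{-1/2}$ in total variation on which every fixed discriminator class leads to an error of order at least $n^{-1/3}$.
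\end{abstract}

\section{Introduction}

Let $\widehat\nu_n$ be the empirical distribution of $n$ independent draws from an unknown target $\nu$. A symmetric class $\F$ of test functions defines an Integral Probability Metric (IPM),
\[
d_\F(\mu,\nu)=\sup_{f\in\F}\int f\,(d\mu-d\nu).
\]
Given a generator class $\G$ and a discriminator class $\F_D$, the adversarial estimator is
\begin{equation}\label{eq:gan}
\widehat\mu\in\argmin_{\mu\in\G}\ d_{\F_D}(\mu,\widehat\nu_n).
\end{equation}
Wasserstein, Sobolev and MMD GANs and the generalized method of moments all have this form. The result is judged in an evaluation metric $d_\F$, which may differ from $d_{\F_D}$.

\citet{liang} built a statistical theory for \eqref{eq:gan} on oracle inequalities. Since a generator class rarely contains the target, one wants a bound
\begin{equation}\label{eq:intro}
\E\, d_\F(\widehat\mu,\nu)\le C\Big\{\inf_{\mu\in\G}d_\F(\mu,\nu)+\epsilon_n\Big\}\qquad\text{for every target }\nu .
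\end{equation}
He obtained the optimal remainder for Sobolev classes and upper bounds for neural networks. He also proposed to regard the joint choice of $(\G,\F_D)$ as a form of regularization, and conjectured that this \emph{pair regularization} may account for the statistical success of GANs. He left open how to find the best pair, and which notion of complexity should replace smoothness \citep[Sections 3.3 and 4.2]{liang}. Later work has found optimal rates for many further models, one at a time.

We consider the general problem.
\begin{enumerate}
\item For an arbitrary generator class and evaluation metric, what is the smallest remainder in \eqref{eq:intro} that any estimator can achieve?
\item Can adversarial training always achieve it? Is a good choice of $\F_D$ in \eqref{eq:gan} enough?
\end{enumerate}

\subsection{Contributions and Organization}

\paragraph{\it Roadmap of Results}
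Table~\ref{tab} lists the results. The positive ones need no convexity or smoothness of $\G$ and no densities. In particular, they allow generators supported on sets of low dimension.

\begin{table}[ht]
\centering\small
\begin{tabular}{llll}
\toprule
Goal & Metric & Generator class & Result\\
\midrule
Sample complexity of an oracle inequality & any IPM & finite entropy & Thm.~\ref{thm:main}\\
Optimal exponent of the remainder & any IPM & polynomial entropy & Cor.~\ref{cor:exp}\\
Sharpness of the characterization & $\TV$ & constructed & Thm.~\ref{thm:sharp}\\
The online GAN matches every estimator & any IPM & finite entropy & Thm.~\ref{thm:univ}\\
Every fixed discriminator class fails & $\TV$ & constructed & Thm.~\ref{thm:static}\\
\bottomrule
\end{tabular}
\caption{Roadmap of results.}\label{tab}
\end{table}

\paragraph{\it Adversarial Framework}
There is an evident obstacle to \eqref{eq:intro}. It consists of $M$ distributions that are close to $\G$, far from one another, and have Jensen--Shannon divergence much smaller than $(\log M)/n$. We prove that, at the level of exponents, this is the only obstacle. The same holds when the remainder depends on the generator, as it does when one selects among architectures.

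\paragraph{\it Generative Adversarial Networks}
The upper bound comes from a GAN with many generators and one multi-class discriminator, trained on one observation at a time. The discriminator is rebuilt as information arrives. We show by an example that no discriminator class fixed in advance can play this role.

\paragraph{\it Organization}
Section~\ref{sec:frame} states the characterization. Section~\ref{sec:gan} describes the estimator and the limits of \eqref{eq:gan}. Section~\ref{sec:disc} discusses what remains open. The main proofs are in Section~\ref{sec:proof}, and the rest are in Appendix~\ref{sec:app}.

\subsection{Preliminaries}

The domain $\Omega$ is a compact metric space, such as $[0,1]^d$ or a finite set. The possible targets form a weakly closed convex set $\cP$ of probability measures on $\Omega$. The main case is the set of all probability measures. The class $\F$ is symmetric, consists of continuous functions, and is scaled so that $d_\F\le1$ on $\cP$. This includes the Wasserstein distance $d_W$ and, by taking all continuous $f$ with $|f|\le1/2$, the total variation distance $\TV$. The balls
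\[
B(\mu,r)=\{p\in\cP: d_\F(p,\mu)\le r\}
\]
are convex and weakly compact. A generator class is any nonempty subset $\G\subset\cP$, and $d_\F(\nu,\G)=\inf_{\mu\in\G}d_\F(\mu,\nu)$. Logarithms are natural unless a base is shown.

\begin{definition}[Oracle risk]
Let $0<\epsilon\le1$ and let $\pen:\G\to[\epsilon,\infty)$ be a penalty. The oracle risk of $\nu\in\cP$ is
\[
\rho(\nu)=\inf_{\mu\in\G}\big\{d_\F(\mu,\nu)+\pen(\mu)\big\}.
\]
We write $n^\star(C)$ for the least $n\ge1$ such that some estimator based on $n$ samples satisfies
\begin{equation}\label{eq:oracle}
\E_\nu\, d_\F(\widehat\mu,\nu)\le C\rho(\nu)\qquad\text{for all }\nu\in\cP .
\end{equation}
The estimator may be randomized and need not take values in $\G$.
\end{definition}

The constant penalty $\pen\equiv\epsilon$ gives \eqref{eq:intro}. The function $\rho$ is $1$-Lipschitz for $d_\F$, and $\rho(\nu)\ge d_\F(\nu,\G)+\epsilon$. We assume that $\G$ has a finite $\epsilon$-net, fix a smallest one $\cN\subset\G$, and put
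\[
H=\max\{1,\log|\cN|\}.
\]
The Jensen--Shannon divergence of $\nu_1,\dots,\nu_M$, with average $\bar\nu$, is
\begin{equation}\label{eq:js}
\JS(\nu_1,\dots,\nu_M)=\frac1M\sum_{i=1}^M\KL(\nu_i\|\bar\nu)=\min_m\frac1M\sum_{i=1}^M\KL(\nu_i\|m),
\end{equation}
where $m$ ranges over probability measures.

\begin{definition}[Jensen--Shannon index]
For $A\ge1$, an \emph{$A$-configuration} is a family $\nu_1,\dots,\nu_M\in\cP$ with $M\ge2$ and
\[
\min_{i\ne i'}d_\F(\nu_i,\nu_{i'})>A\max_i\rho(\nu_i).
\]
The index $\J(A)$ is the supremum of $\log M/\JS(\nu_1,\dots,\nu_M)$ over all $A$-configurations. If there is none, $\J(A)=1$.
\end{definition}

The index is nonincreasing in $A$. It is at least one, because $\JS\le\log M$.

\section{The Adversarial Framework}\label{sec:frame}

\subsection{Optimal Oracle Inequalities}

\begin{theorem}[Sample complexity of an oracle inequality]\label{thm:main}
There is an absolute constant $K$ such that, for all $\cP$, $\F$, $\G$ and $\pen$ as above, all $C,A\ge1$ and all integers $k\ge1$,
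\begin{align}
n^\star(C)&\ \ge\ \tfrac25\,\J(20C),\label{eq:lower}\\
n^\star\big(10(5A)^k\big)&\ \le\ K\,k^2H^{1/k}\log(2/\epsilon)\ \J(A).\label{eq:upper}
\end{align}
The upper bound is attained by the online GAN of Section~\ref{sec:online}, whose output lies in $\G$.
\end{theorem}

The size of the generator class enters the gap between the bounds only through an arbitrarily small power of its entropy. For fixed $A$ and $k$ of order $\sqrt{\log H}$, both $k^2H^{1/k}$ and the leading constant are $\exp(O(\sqrt{\log H}))$.

The gap disappears when one looks at exponents. Write $\J_\epsilon(A)$ and $H_\epsilon$ for the quantities attached to the constant penalty $\epsilon$, and define
\[
\dim(\G,\F)=\lim_{A\to\infty}\ \limsup_{\epsilon\to0}\ \frac{\log\J_\epsilon(A)}{\log(1/\epsilon)} .
\]

\begin{corollary}[Optimal exponent]\label{cor:exp}
Assume $H_\epsilon=O(\epsilon^{-b})$ for some $b<\infty$. For $a>0$, consider the statement that there are a constant $C$ and estimators $\widehat\mu_n$ with
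\[
\E_\nu\, d_\F(\widehat\mu_n,\nu)\le C\big\{d_\F(\nu,\G)+n^{-a}\big\}\qquad\text{for all }n\text{ and all }\nu\in\cP.
\]
It is true if $a<1/\dim(\G,\F)$ and false if $a>1/\dim(\G,\F)$. For the Wasserstein distance on $[0,1]^d$, the entropy assumption holds for every generator class.
\end{corollary}

The proof of Theorem~\ref{thm:main} uses only the triangle inequality and the convexity and compactness of balls. It therefore applies also to Wasserstein distances of any order $p\ge1$.

\begin{remark}[Relations to the literature]
The lower bound \eqref{eq:lower} is the classical argument by Fano's inequality. The new part is the converse \eqref{eq:upper}.

Entropy characterizations of rates go back to \citet{lecam}, \citet{birge83} and \citet{yb}. They concern losses comparable to the Hellinger or Kullback--Leibler divergence. So do the exact rates of \citet{sn} and \citet{ln} for convex and star-shaped classes of bounded densities. In that setting, one metric measures both the error and the difficulty of testing. For an IPM these are two different geometries.

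For other losses, general upper bounds come from minimum distance estimators \citep{yatracos,dl} and from the $\ell$-estimators of \citet{baraud}, which are the closest earlier work. Their remainders are governed by entropies or suprema of empirical processes, and no matching lower bound for a general class is claimed. Sharp IPM rates are known for smoothness and manifold models \citep{liang,singh,uppal,ty,sal}.

\citet{diak} asked for a complexity measure that characterizes the sample complexity of distribution learning. \citet{lbd} ruled out a broad family of such measures for unrestricted classes. Corollary~\ref{cor:exp} gives a positive answer at the level of exponents, for misspecified learning of classes with polynomial entropy.
\end{remark}

\subsection{Sharpness}

Neither the factor $H^{1/k}$ nor the exponential growth of the constant in \eqref{eq:upper} is an artifact of the proof.

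\begin{theorem}[The trade-off is necessary]\label{thm:sharp}
There is an absolute constant $c>0$ with the following property. For every $A\ge1000$ and every integer $k\ge1$ there are a finite domain, a finite generator class and a constant penalty, with $H$ as large as desired, such that
\[
n^\star\big((A/500)^k\big)\ \ge\ c\,k^{-2}H^{1/k}\ \J(A).
\]
Here $d_\F=\TV$ and $\cP$ is the set of all distributions.
\end{theorem}

\begin{remark}[The role of misspecification]\label{rem:well}
One might ask for \eqref{eq:oracle} only at targets in $\G$, and use only configurations inside $\G$. For non-convex classes the analogue of \eqref{eq:upper} is then false by a polynomial factor, as we show after the proof of Theorem~\ref{thm:sharp}. Requiring the bound at all targets is what makes this characterization possible.
\end{remark}

\subsection{Application: Architecture Selection in Wasserstein Distance}

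Theorem~\ref{thm:main} turns the construction of an estimator into a counting problem. Here is an illustration.

\begin{corollary}[Description-length penalty]\label{cor:wass}
Let $\Omega=[0,1]^d$ with $d\ge3$. Let $\G$ be countable, with lengths $\ell(\mu)\ge1$ such that $\sum_{\mu\in\G}e^{-\ell(\mu)}\le1$. For every $\gamma\in(0,1/2)$ there are estimators such that, for all $n$ and all distributions $\nu$,
\[
\E_\nu\, d_W(\widehat\mu_n,\nu)\le C_{d,\gamma}\inf_{\mu\in\G}\Big\{d_W(\mu,\nu)+\ell(\mu)^{\frac12-\frac1d}\,n^{-\frac12+\gamma}\Big\}.
\]
\end{corollary}

One may take for $\G$ all networks with rational weights, of any architecture and latent dimension, and for $\ell$ the length of a prefix code. If $\nu$ can be approximated within $\delta$ at length $\delta^{-d/(\alpha+1)}$, the exponent tends to $(\alpha+1)/(2\alpha+d)$ as $\gamma\to0$. This is the minimax exponent of \citet{liang} for smoothness $\alpha$. Bounds of this type can also be obtained by chaining; compare \citet{sal}.

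\section{Generative Adversarial Networks}\label{sec:gan}

\subsection{The Online GAN}\label{sec:online}

Let $B_1,\dots,B_M\subset\cP$ be nonempty, convex and weakly compact. Let $\Delta$ be the open probability simplex in $\mathbb R^M$, and let $w\in\Delta$. The $i$th generator chooses a distribution $p_i\in B_i$. The discriminator is a continuous map $D:\Omega\to\Delta$ that guesses which generator produced a point. They play the game
\begin{equation}\label{eq:game}
\min_{p_1\in B_1,\dots,p_M\in B_M}\ \sup_D\ V(p,D),\qquad V(p,D)=\sum_{i=1}^M w_i\int\log\frac{D_i}{w_i}\,dp_i .
\end{equation}
For $M=2$ and equal weights, this is the payoff of \citet{goodfellow} up to normalization. Multi-class versions appear in \citet{hoang}. The value of the game is an average over $i$, but its solution gives a guarantee for each $i$, however small $w_i$ is.

\begin{lemma}[Equilibrium]\label{lem:eq}
The minimum in \eqref{eq:game} is attained at some $p$. Put $m=\sum_iw_ip_i$. For every $\eta>0$ there is a discriminator $D$ such that
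\[
\int\log\frac{D_i}{w_i}\,d\nu\ \ge\ \KL(p_i\|m)-\eta\qquad\text{for all }i\text{ and all }\nu\in B_i .
\]
\end{lemma}

The game does not involve the data. They enter through the weights. An \emph{epoch} of length $T$ starts from uniform weights $w_1$. For $t=1,\dots,T$, it takes $(p_t,m_t,D_t)$ from Lemma~\ref{lem:eq} with weights $w_t$ and $\eta=1/(2T)$. It then shows a new observation $X_t$ to the discriminator and uses the answer $D_t(X_t)$ as the next weight vector. The epoch returns
\[
\bar p_i=\frac1T\sum_{t=1}^Tp_{t,i}\in B_i,\qquad \bar m=\frac1T\sum_{t=1}^Tm_t .
\]
To avoid questions of measurability, we round the update: $w_{t+1}$ is the first rational point of $\Delta$, in a fixed enumeration, with $w_{t+1}\ge e^{-\eta}D_t(X_t)$ coordinatewise. All outputs then take countably many values.

\begin{lemma}[One epoch]\label{lem:epoch}
If the data have law $\nu\in B_i$, then $\E\,\KL(\bar p_i\|\bar m)\le(\log M+1)/T$.
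\end{lemma}

We now define the estimator. Fix $A$ and $k$ with $\J(A)<\infty$, and put
\[
T=\big\lceil 12k\,(2H)^{1/k}\J(A)\big\rceil,\qquad h_l=\tfrac12(2H)^{1-l/k}\quad(0\le l\le k).
\]

\paragraph{\it A run at tolerance $\delta$}
Let $r_l=2(5A)^l\delta$, and start from the list $\cL_0=\{\mu\in\cN:\rho(\mu)\le2\delta\}$. For $l=0,\dots,k-1$:
\begin{enumerate}
\item Train for one epoch on $T$ fresh observations, with the sets $B(\mu,r_l)$, $\mu\in\cL_l$.
\item Say that $\mu\in\cL_l$ \emph{survives} if $\KL(\bar p_\mu\|\bar m)\le12kh_l/T$.
\item Let $\cL_{l+1}$ be a maximal set of survivors with pairwise distances greater than $4Ar_l$.
\end{enumerate}
Return an element of $\cL_k$. If some list is empty, return any element of $\cN$.

\paragraph{\it Choice of the tolerance}
Let $\delta_j=2^j\epsilon$ for $0\le j\le J=\lceil\log_2(1/\epsilon)\rceil$. Take $R=\lceil8\log((J+1)/\epsilon)\rceil$ independent batches of $kT$ observations. On each batch, perform one run at each tolerance $\delta_j$. Call $\mu\in\cN$ \emph{$j$-consistent} if it is within $(2(5A)^k+1)\delta_j$ of more than half of the $R$ outputs at tolerance $\delta_j$. Find the least $j$ for which some $\mu\in\cN$ is $j'$-consistent for all $j'\ge j$, and output such a $\mu$. If there is no such $j$, output any element of $\cN$. This last step combines the method of \citet{lepski} with the median device of \citet{ny}.

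We call the whole procedure the \emph{online GAN}.

\begin{theorem}[Universality]\label{thm:univ}
Suppose some estimator satisfies \eqref{eq:oracle} with constant $C\ge1$ and $n$ samples. Then, for every $k\ge1$, the online GAN with $A=20C$ satisfies \eqref{eq:oracle} with constant $10(100C)^k$, using at most $3Kk^2H^{1/k}\log(2/\epsilon)\,n$ samples.
\end{theorem}

\begin{remark}[Relations to the literature]
When the $B_i$ are single points, an epoch is the progressive mixture rule used by \citet{yb}. Lemma~\ref{lem:eq} is a form of the Pythagorean inequality for information projections \citep{csiszar}. Sequential prediction with convex sets of distributions was studied by \citet{kosoy}, and \citet{ak} prove a Hellinger bound of the same kind as Lemma~\ref{lem:epoch}. We need the Kullback--Leibler divergence with the common forecast $\bar m$ as its \emph{second} argument. By \eqref{eq:js}, the survivors then have small Jensen--Shannon divergence. A long list of separated survivors would therefore be a lower bound for every estimator.
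\end{remark}

\subsection{The Limits of Pair Regularization}

\begin{theorem}[Fixed discriminators are not universal]\label{thm:static}
There is an absolute constant $C_0$ such that, for every large $n$, there are a finite domain and a compact generator class $\G$ with the following properties.
\begin{enumerate}
\item[(a)] For every integer $n'\in[n^{3/4},n]$, some estimator based on $n'$ samples satisfies
\[
\E_\nu\,\TV(\widehat\mu,\nu)\le C_0\big\{\TV(\nu,\G)+1/\sqrt{n'}\big\}\qquad\text{for all }\nu .
\]
\item[(b)] For every uniformly bounded symmetric class $\F_D$ there is a target $\nu\in\G$ such that, with probability at least $1/50$, problem \eqref{eq:gan} with $n$ samples has a minimizer $\widehat\mu$ with
\[
\TV(\widehat\mu,\nu)\ge n^{-1/3}/5 .
\]
On the same event this holds for every minimizer, unless $d_{\F_D}(\nu,\widehat\nu_n)=0$.
\end{enumerate}
\end{theorem}

Part (b) concerns the actual error of \eqref{eq:gan}, and $\F_D$ may depend on both $\G$ and $n$. The class has entropy $O(n^{2/3}\log n)$ at radius $2n^{-1/2}$. By (a) and Theorem~\ref{thm:univ}, the online GAN with the same $n$ samples has remainder $O(n^{-1/2+\gamma})$ for every $\gamma>0$.

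\begin{remark}[Relations to the literature]
\citet{birge06} used a cone with a high-dimensional base to show that least squares can be suboptimal. For that cone the cure is to change the norm being minimized, which is the starting point of \citet{jn}. Our class contains many similar shapes with different axes. The data identify the relevant axis, but the residual $\nu-\widehat\nu_n$ does not, and no single norm suits all axes.
\end{remark}

\section{Discussions and Future Work}\label{sec:disc}

Corollary~\ref{cor:exp} identifies the notion of complexity that governs oracle inequalities, namely $\dim(\G,\F)$. Theorems~\ref{thm:univ} and~\ref{thm:static} show that adversarial training attains the corresponding exponent, provided the discriminator may change with the data.

The results have three limitations. First, they are purely statistical. The online GAN keeps one generator for each point of a net and solves \eqref{eq:game} over all continuous discriminators, and we make no claim about efficient computation. Second, the index does not determine logarithmic factors or the best leading constant. Theorem~\ref{thm:sharp} shows that it cannot. Third, the example in Theorem~\ref{thm:static} is discrete and built for the purpose. It does not exclude that pair regularization is optimal for the architectures used in practice, and it would be useful to know for which classes it is.

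\section{Proof of Main Results}\label{sec:proof}

\subsection{Oracle Inequalities}

\begin{proof}[Proof of Lemma~\ref{lem:eq}]
For $p\in\prod_iB_i$ let $m=\sum_iw_ip_i$ and $I(p)=\sum_iw_i\KL(p_i\|m)$. This is finite, since $p_i\le m/w_i$. For a discriminator $D$ put $y_i=w_i^{-1}\int D_i\,dm$, so that $\sum_iw_iy_i=1$. The Donsker--Varadhan inequality gives
\begin{equation}\label{eq:dv}
\int\log\frac{D_i}{w_i}\,dp_i\le\KL(p_i\|m)+\log y_i .
\end{equation}
Since $\log y\le y-1$, we get $V(p,D)\le I(p)$.

Conversely, the measurable map $D^*_i=w_i\,dp_i/dm$ has $V(p,D^*)=I(p)$. For $0<t<1$, the map $(1-t)D^*+tw$ has payoff at least $I(p)+\log(1-t)$. It takes values in a compact convex subset of $\Delta$, on which the logarithms of the coordinates are Lipschitz. It is also a limit in $L^1(m)$ of continuous maps into that subset. Hence $\sup_DV(p,D)=I(p)$.

The payoff is affine and weakly continuous in $p$, and concave and continuous in $D$. So $I$ is lower semicontinuous and attains its minimum on the compact set $\prod_iB_i$. Fix a minimizer $p$ and write $K_i=\KL(p_i\|m)$. By the minimax theorem of \citet{sion}, for every $\gamma>0$ there is $D$ with
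\[
\sum_iw_ia_i\ge\sum_iw_iK_i-\gamma,\qquad\text{where } a_i=\min_{\nu\in B_i}\int\log\frac{D_i}{w_i}\,d\nu .
\]
Using $\sum_iw_iy_i=1$, we rewrite this as
\[
\sum_iw_i\Big[(K_i+\log y_i-a_i)+(y_i-1-\log y_i)\Big]\le\gamma .
\]
Both terms in parentheses are nonnegative, the first by \eqref{eq:dv}. So each is at most $\gamma/w_i$. As $\gamma\to0$, the second forces $y_i\to1$, and then the first forces $a_i\to K_i$. A small enough $\gamma$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:epoch}]
By the update rule and Lemma~\ref{lem:eq},
\[
\E\big[-\log w_{t+1,i}\mid X_1,\dots,X_{t-1}\big]\le-\log w_{t,i}-\KL(p_{t,i}\|m_t)+\frac1T .
\]
We have $-\log w_{1,i}=\log M$ and $-\log w_{t,i}\ge0$. Taking expectations and summing gives
\[
\sum_{t=1}^T\E\,\KL(p_{t,i}\|m_t)\le\log M+1 .
\]
The claim follows from the joint convexity of $\KL$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
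\emph{Step 1: lower bound.}
Let an estimator satisfy \eqref{eq:oracle} with $n$ samples, and let $\nu_1,\dots,\nu_M$ be a $20C$-configuration. By Markov's inequality, under $\nu_i$ the estimator is within $10C\rho(\nu_i)$ of $\nu_i$ with probability at least $0.9$. In that case $\nu_i$ is the unique nearest member of the configuration. For a uniformly random $i$, Fano's inequality shows that the mutual information between $i$ and the sample is at least
\[
0.9\log M-0.33\ \ge\ 0.4\log M .
\]
The observations are independent given $i$, so this information is at most $n\,\JS(\nu_1,\dots,\nu_M)$. This proves \eqref{eq:lower}.

\medskip\noindent\emph{Step 2: the lists shrink.}
We may assume $\J(A)<\infty$. We claim that in every run, whatever the data, $|\cL_l|\le e^{h_l}$ for all $l$. This holds for $l=0$, because $h_0=H$.

Suppose $|\cL_{l+1}|\ge2$, and consider the distributions $\bar p_\mu$, $\mu\in\cL_{l+1}$, returned by epoch $l$. Since $\bar p_\mu\in B(\mu,r_l)$ and $\rho$ is $1$-Lipschitz,
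\[
\rho(\bar p_\mu)\le2\delta+r_l\le2r_l .
\]
Their pairwise distances exceed $(4A-2)r_l\ge2Ar_l$. They therefore form an $A$-configuration. By \eqref{eq:js} and the survival rule, their Jensen--Shannon divergence is at most $12kh_l/T$. Hence
\[
\log|\cL_{l+1}|\le\J(A)\,\frac{12kh_l}{T}\le h_l\,(2H)^{-1/k}=h_{l+1}.
\]
This proves the claim. As $h_k=1/2<\log2$, the final list has at most one element.

\medskip\noindent\emph{Step 3: the lists stay close to the target.}
Let $\mu^\star$ be a point of $\cN$ nearest to $\nu$. Then
\[
d_\F(\mu^\star,\nu)\le d_\F(\nu,\G)+\epsilon\le\rho(\nu).
\]
Consider a run with $\delta\ge\rho(\nu)$. We have $\rho(\mu^\star)\le2\delta$, so $\mu^\star\in\cL_0$, and $\nu\in B(\mu^\star,r_0)$.

Condition on the data used before epoch $l$, and suppose $\nu\in B(\mu,r_l)$ for some $\mu\in\cL_l$. By Lemma~\ref{lem:epoch} and Step~2,
\[
\E\,\KL(\bar p_\mu\|\bar m)\le\frac{h_l+1}{T}\le\frac{3h_l}{T}.
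\]
So $\mu$ survives with probability at least $1-1/(4k)$. If it does, then by maximality some element of $\cL_{l+1}$ is within $4Ar_l$ of $\mu$. That element is within $(4A+1)r_l\le r_{l+1}$ of $\nu$. Thus, with probability at least $3/4$, the run returns a generator within $2(5A)^k\delta$ of $\nu$.

\medskip\noindent\emph{Step 4: choice of the tolerance.}
If $\rho(\nu)>1$ there is nothing to prove. Otherwise let $j^\star$ be the least $j$ with $\delta_j\ge\rho(\nu)$, so that $\delta_{j^\star}\le2\rho(\nu)$. Write $b=2(5A)^k+1$. By Step~3 and Hoeffding's inequality, $\mu^\star$ is $j$-consistent for all $j\ge j^\star$, except with probability at most $(J+1)e^{-R/8}\le\epsilon$.

Outside this exceptional event, the output $\widehat\mu$ is also $j^\star$-consistent. Two majorities intersect, so $d_\F(\widehat\mu,\mu^\star)\le2b\,\delta_{j^\star}$. Since $d_\F\le1$ and $\epsilon\le\rho(\nu)$,
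\[
\E_\nu\, d_\F(\widehat\mu,\nu)\le4b\,\rho(\nu)+\rho(\nu)+\epsilon\le10(5A)^k\rho(\nu).
\]
The procedure uses $RkT$ observations, and $R=O(\log(2/\epsilon))$. This proves \eqref{eq:upper}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:univ}]
By \eqref{eq:lower}, $\J(20C)\le5n/2$. Apply \eqref{eq:upper} with $A=20C$.
\end{proof}

\subsection{Sharpness}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
\emph{Step 1: the class.}
Let $a=A/500\ge2$, and let $\lambda\ge12$ be a multiple of $4$. For $0\le j\le k$ put
\[
L_j=\lambda^j,\qquad \eta_j=\tfrac12(a\lambda)^{j-k},\qquad \pi_j=\pi_0\,(a^2\lambda)^{-j},
\]
where $\pi_0$ is chosen so that $\sum_j\pi_j=1$. Define $v_j=\pi_j\eta_j$ and $\kappa_j=\pi_j\eta_j^2$. Then $v_j=v_0a^{-j}$ and $\kappa_j=\kappa_0\lambda^j$.

For $j\ge1$, use Lemma~\ref{lem:coset} to assign a distinct set $\cC_s\subset\{\pm1\}^{L_j}$ to each $s\in\{\pm1\}^{L_{j-1}}$. A generator is indexed by a sequence $(x_0,\dots,x_k)$ with $x_0\in\{\pm1\}$ and $x_j\in\cC_{x_{j-1}}$. It gives the point $(j,i,y)$, where $1\le i\le L_j$ and $y=\pm1$, the mass
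\[
\frac{\pi_j}{L_j}\cdot\frac{1+\eta_j\,y\,x_j(i)}2 .
\]
The string $x_j$ determines all earlier strings. Level $j$ contributes at most $v_j$ to the distance between two generators, and at least $v_j/50$ if their strings $x_j$ differ. Take $\epsilon=v_k/100$. Then $\cN=\G$, and $\lambda^k/6\le H\le\lambda^k$.

\medskip\noindent\emph{Step 2: the index is small.}
Let $\nu_1,\dots,\nu_M$ be an $A$-configuration and put $\delta=\max_i\rho(\nu_i)\ge\epsilon$. Choose generators $\mu_i$ within $\delta$ of $\nu_i$. Their pairwise distances exceed $(A-2)\delta\ge400a\delta$. The diameter of $\G$ is at most $2v_0$, so $v_1=v_0/a>200\delta$.

Let $j\ge1$ be the largest level with $v_j\ge200\delta$. Since $v_k\le100\delta$, we have $j<k$ and $v_j<200a\delta$. Two generators with the same $x_{j-1}$ are at distance at most $2v_j<400a\delta$. So the $\mu_i$ have distinct strings $x_{j-1}$. It follows that $\log M\le\lambda^{j-1}$, and that their strings $x_j$ are distinct too.

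Take two members $\nu,\nu'$ of the configuration, whose generators have strings $x_j$ and $x_j'$. Let $E=\{(j,i,y):y=x_j(i)\ne x_j'(i)\}$. Then
\[
\nu(E)-\nu'(E)\ge\frac{v_j}{50}-2\delta\ge\frac{v_j}{100},\qquad \nu(E)\le\pi_j+\delta\le2\pi_j .
\]
Write $d_H^2(p,q)=\sum(\sqrt p-\sqrt q)^2$. We obtain
\[
d_H^2(\nu,\nu')\ge\Big(\sqrt{\nu(E)}-\sqrt{\nu'(E)}\Big)^2\ge\frac{\kappa_j}{8\cdot10^4}.
\]
Since $\KL\ge d_H^2$, the triangle inequality gives $\JS\ge\frac14\min_{i\ne i'}d_H^2(\nu_i,\nu_{i'})$. Therefore, for an absolute constant $C_1$,
\begin{equation}\label{eq:small}
\J(A)\le\frac{C_1}{\lambda\kappa_0},\qquad\text{and so}\qquad H^{1/k}\J(A)\le\frac{C_1}{\kappa_0}.
\end{equation}

\medskip\noindent\emph{Step 3: the first bit is hidden.}
Given $x_0$, draw $x_1,\dots,x_k$ in turn, with $x_j$ uniform on $\cC_{x_{j-1}}$. Condition on the pairs $(j,i)$ of all $n$ observations. Their law is the same for every generator. If $(j,i)$ occurs $n_{ji}$ times, Pinsker's inequality bounds by $\eta_j\sqrt{2n_{ji}}$ the total variation distance between the laws of the corresponding signs under $x_j(i)=1$ and $x_j(i)=-1$. The expectation of this bound is at most $\sqrt{2n\kappa_0}$.

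Apply Lemma~\ref{lem:coset}(b) to level $k$, then to level $k-1$, and so on down to level $1$. Each application replaces the string at that level by an independent uniform string. Only level $0$ then depends on $x_0$. Hence the laws of the sample under $x_0=1$ and $x_0=-1$ are at distance at most $(100k+1)\sqrt{2n\kappa_0}$. This is at most $1/2$ when $n\le c_1/(k^2\kappa_0)$, for a small absolute constant $c_1$.

For such $n$, couple the two experiments so that the samples agree with probability at least $1/2$. Generators with different $x_0$ are at distance at least $v_0$. So every estimator has risk at least $v_0/4=25a^k\epsilon$ at some generator, where $\rho=\epsilon$. Thus $n^\star(a^k)>c_1/(k^2\kappa_0)$, and \eqref{eq:small} completes the proof.
\end{proof}

To justify Remark~\ref{rem:well}, take $k=1$ and $a=\lambda$ in this construction. Generators at distance greater than $100\epsilon=v_1$ have different $x_0$. As in Step~2, the $100$-configurations inside $\G$ therefore give an index $O(1/(\lambda\kappa_0))$. Also $H\le\lambda$ and $\epsilon\asymp\lambda^{-3}$. The analogue of \eqref{eq:upper} with exponent $1/2$ on $H$ would give error $O(\epsilon)$ from $O(\lambda^{-1/2}\log\lambda/\kappa_0)$ samples. By Step~3, even $c_1/\kappa_0$ samples leave an error of at least $25\lambda\epsilon$.

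\subsection{Fixed Discriminators}

\begin{proof}[Proof of Theorem~\ref{thm:static}]
\emph{Step 1: the class.}
Let $q=\lfloor n^{2/3}\rfloor$, $L=4\lceil q\log_2q\rceil$ and $\bar n=n/(2L)$. Note that $\bar n\to\infty$. Let $\eta_0\le1/2$ be a small absolute constant, fixed in Step~4. Choose $\eta\in[\eta_0/2,\eta_0]$ so that $\eta\bar n$ is an integer.

The domain is the disjoint union of a \emph{label block} $\{1,\dots,L\}\times\{\pm1\}$ and a \emph{main block} $\{1,\dots,q\}$. Let $u$ be the uniform distribution on the main block. For $x\in\{\pm1\}^L$, let $\nu_x$ equal $u/2$ on the main block, and put
\[
\nu_x(i,y)=\frac{1+\eta\,y\,x_i}{4L}.
\]

By Lemma~\ref{lem:coset}, assign a distinct set $\cC_s\subset\{\pm1\}^L$ to each sequence $s\in\{1,\dots,q\}^q$. Let $u_s$ be the empirical distribution of $s$. Call $s$ \emph{good} if it misses at least $q/4$ symbols and uses none more than $n/(2q)$ times. A uniformly random $s$ is good with probability $1-o(1)$, since it misses about $q/e$ symbols and its largest multiplicity is $O(\log q)$. For good $s$ and $x\in\cC_s$,
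\[
\nu_x'=\nu_x+\frac qn\,(u-u_s)
\]
is a probability distribution, and $\TV(\nu_x,\nu_x')\ge q/(4n)$. With $\epsilon=2n^{-1/2}$, define
\[
\G=\bigcup_{s\text{ good}}\ \bigcup_{x\in\cC_s}\Big(\{\nu_x\}\cup B(\nu'_x,\epsilon)\Big).
\]
The distributions $\nu_x$ and $\nu_x'$ in this union form an $\epsilon$-net $\cN_0$, and $|\cN_0|\le e^L$. Elements of $\cN_0$ with different labels $x$ are at distance at least $\eta/100$. For large $n$, every member of $\G$ other than $\nu_x$ is therefore at distance at least $n^{-1/3}/5$ from $\nu_x$.

\medskip\noindent\emph{Step 2: proof of (a).}
Apply Lemma~\ref{lem:yat} to $\cN_0$ with half of the $n'$ observations, and keep only the label $x$ of the result. Apply it again to $\{\nu_x,\nu_x'\}$ with the other half.

If $\TV(\nu,\cN_0)>\eta/1000$, the claim holds for a large constant $C_0$ because $\TV\le1$. Suppose $\TV(\nu,\cN_0)\le\eta/1000$. Since $L=o(n')$, Hoeffding's inequality shows that the maximal deviation in the first application is at most $\eta/2000$, with probability at least $1-1/n$. The first output is then within $\eta/200$ of a nearest element of $\cN_0$ to $\nu$, and so has the same label. The final risk is thus at most $3\TV(\nu,\cN_0)+O(1/\sqrt{n'})$. Since $\TV(\nu,\cN_0)\le\TV(\nu,\G)+\epsilon$, part (a) follows.

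\medskip\noindent\emph{Step 3: a competitor.}
Fix $\F_D$. Draw $s$ uniformly, then $x$ uniformly from $\cC_s$, and then $n$ observations from $\nu_x$. Let $N$ be the number of observations in the main block and $\widehat u$ their empirical distribution. Pool them with the entries of $s$, and define
\[
\bar u=\frac{N\widehat u+q\,u_s}{N+q},\qquad
\mu=\nu_x+\frac Nn(\widehat u-\bar u)=\nu_x+\frac qn\cdot\frac N{N+q}\,(\widehat u-u_s).
\]
With probability $1-o(1)$, the sequence $s$ is good, $N\ge n/3$, and $\TV(\widehat u,u)\le\sqrt{q/N}$. The last bound follows from $\E[\TV(\widehat u,u)\mid N]\le\frac12\sqrt{q/N}$ and McDiarmid's inequality. On this event $\mu$ is a probability distribution, and for large $n$
\begin{equation}\label{eq:inG}
\TV(\mu,\nu_x')\le\frac qn\Big(\sqrt{\frac qN}+\frac q{N+q}\Big)\le\epsilon-\frac1n .
\end{equation}
In particular, $\mu\in\G$.

Let $Z$ be the restriction of $n(\widehat\nu_n-\nu_x)$ to the label block. For a vector $v$ on the main block, let $\phi(v)=\sup_{f\in\F_D}\int f\,d\sigma_v$, where $\sigma_v$ equals $-Z/n$ on the label block and $u/2-Nv/n$ on the main block. This is a finite convex function determined by $(Z,N)$, and
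\[
d_{\F_D}(\nu_x,\widehat\nu_n)=\phi(\widehat u),\qquad d_{\F_D}(\mu,\widehat\nu_n)=\phi(\bar u).
\]
The event $\mathcal E=\{\phi(\bar u)\le\phi(\widehat u)\}$ is determined by $(s,Z,N,\widehat u)$.

\medskip\noindent\emph{Step 4: the residual hides the label.}
Consider an auxiliary experiment in which $x$ is uniform on $\{\pm1\}^L$ and independent of $s$. We compare the laws of $(s,Z,N,\widehat u)$ in the two experiments. Condition on $s$, on the observations in the main block, and on the number $n_i$ of observations in each pair $\{(i,\pm1)\}$. These have the same joint law in both experiments.

The vector $Z$ is then determined by the variables $Z(i,+1)$, which are independent given $x$. With $\theta_\pm=(1\pm\eta)/2$, the law of $Z(i,+1)$ under $x_i=\pm1$ is that of $\mathrm{Bin}(n_i,\theta_\pm)-\bar n\theta_\pm$. The two laws live on the same translate of $\mathbb Z$, because $\eta\bar n$ is an integer. They have the same variance, and their means differ by $\eta|n_i-\bar n|$. By the local limit theorem, each is within $O(n_i^{-1/2})$ in total variation of the normal law with the same mean and variance, rounded to that lattice. Their distance $\tau_i$ therefore satisfies
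\[
\tau_i\le C\,\frac{1+\eta|n_i-\bar n|}{\sqrt{n_i}}\qquad(n_i\ge1),
\]
with $C$ absolute. Since $n_i$ has mean $\bar n$ and variance at most $\bar n$, we get $\E\tau_i\le2C\eta+o(1)$. By Lemma~\ref{lem:coset}(b), if $\eta_0$ is small enough and $n$ is large, the probabilities of $\mathcal E$ in the two experiments differ by at most $0.01$.

\medskip\noindent\emph{Step 5: the competitor wins with constant probability.}
In the auxiliary experiment, given $(Z,N)$, the $N+q$ pooled symbols are independent and uniform. Condition also on $\bar u$. The entries of $s$ are then a sample without replacement from the pool. With probability $1-o(1)$ we have $N\ge9q$ and $\bar u\ge1/(2q)$ at every symbol.

Let $g$ be a subgradient of $\phi$ at $\bar u$. It is fixed by the conditioning, and
\[
\phi(\widehat u)-\phi(\bar u)\ge\langle g,\widehat u-\bar u\rangle=-\frac qN\,\langle g,u_s-\bar u\rangle .
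\]
By Lemma~\ref{lem:sign}, $\mathcal E$ has probability at least $0.04-o(1)$ in the auxiliary experiment.

Return to the original experiment. By Step~4, the event $\mathcal E$ and the event of Step~3 hold together with probability at least $0.02$ for large $n$. So there are a good $s$ and a label $x\in\cC_s$ for which this is true conditionally on $(s,x)$. Take $\nu=\nu_x$. On these events, $\mu$ is a member of $\G\setminus\{\nu\}$ whose objective is no larger than that of $\nu$. Hence \eqref{eq:gan} has a minimizer other than $\nu$, and by Step~1 it is at distance at least $n^{-1/3}/5$.

Finally, by \eqref{eq:inG} the distribution $\mu+(\widehat\nu_n-\mu)/n$ also lies in $\G$. Its objective is $1-1/n$ times that of $\mu$. So $\nu$ is not a minimizer unless its own objective is zero.
\end{proof}

\appendix
\section{Remaining Proofs}\label{sec:app}

\subsection{Corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:exp}]
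Suppose the statement holds, with $C\ge1$. Apply \eqref{eq:lower} with $n=\lceil\epsilon^{-1/a}\rceil$. This gives $\J_\epsilon(20C)\le5n/2$, so $\dim(\G,\F)\le1/a$.

Conversely, suppose $\dim(\G,\F)<1/a$. Choose $A$ and $s<1/a$ such that $\J_\epsilon(A)\le\epsilon^{-s}$ for small $\epsilon$, and then $k$ such that $s+b/k<1/a$. With $\epsilon=n^{-a}$, the right side of \eqref{eq:upper} is at most $n$ for large $n$. The remaining values of $n$ are absorbed in $C$.

For the last claim, round measures to a grid of mesh proportional to $\epsilon$, and cover the resulting simplex in $\ell_1$. This shows that the set of all distributions on $[0,1]^d$, and hence each of its subsets, has $d_W$-entropy $O(\epsilon^{-d}\log(2/\epsilon))$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:wass}]
Scale the cube to have diameter one. Constants below depend on $d$. Put $n_0=n^{1-2\gamma}$, $\epsilon=n_0^{-1/2}$ and $\pen(\mu)=\epsilon\,\ell(\mu)^{1/2-1/d}$. Consider a $4$-configuration of size $M$, with $\delta=\max_i\rho(\nu_i)$ and Jensen--Shannon divergence $\kappa$.

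For each $i$ choose $\mu_i\in\G$ with $d_W(\mu_i,\nu_i)+\pen(\mu_i)\le2\delta$. These generators are distinct, so $\log M\le\max_i\ell(\mu_i)$. Hence
\begin{equation}\label{eq:w1}
(\log M)^{1-2/d}\le4n_0\delta^2 .
\end{equation}

By the inequalities of Markov and Pinsker, $M'>M/2$ of the signed measures $\nu_i-\bar\nu$ have total mass $|\nu_i-\bar\nu|(\Omega)\le2\sqrt\kappa$. Since $M'\ge2$, we have $M\le M'^2$ and $\sqrt\kappa>2\delta$. Round these signed measures to a grid of $Q\le C(\sqrt\kappa/\delta)^d$ points, moving each by at most $\delta$ in the norm that defines $d_W$. The images are $2\delta$-separated in $\ell_1$ and lie in the $\ell_1$ ball of radius $2$. A volume comparison gives $M'\le(1+2/\delta)^Q$. Therefore
\begin{equation}\label{eq:w2}
(\log M)^{2/d}\le C\,\frac{\kappa}{\delta^2}\log(2n).
\end{equation}
Multiplying \eqref{eq:w1} and \eqref{eq:w2} gives $\J(4)\le Cn_0\log(2n)$. Also $H\le Cn^{d/2}\log(2n)$. With $k=\lceil d/\gamma\rceil$, the right side of \eqref{eq:upper} is at most $n$ for large $n$. The remaining values of $n$ are absorbed in $C_{d,\gamma}$.
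\end{proof}

\subsection{Supporting Lemmas}

The first lemma is the coset coding of \citet{ow}, with a minimum distance added.

\begin{lemma}[Cosets]\label{lem:coset}
Let $L\ge12$ be a multiple of $4$. There are $2^{L/4}$ disjoint sets $\cC_s\subset\{\pm1\}^L$, each of size $2^{L/4}$, with the following properties.
\begin{enumerate}
\item[(a)] Distinct strings in $\bigcup_s\cC_s$ differ in at least $L/50$ coordinates.
\item[(b)] Let $Q_{i,\pm1}$ be probability measures, $\tau_i=\TV(Q_{i,1},Q_{i,-1})$, and $Q_x=\bigotimes_iQ_{i,x_i}$. For every $s$, the averages of $Q_x$ over $x\in\cC_s$ and over $x\in\{\pm1\}^L$ are at total variation distance at most $50L^{-1}\sum_i\tau_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Identify $\{\pm1\}^L$ with $\mathbb F_2^L$. Choose a uniformly random pair of subspaces $V'\subset V$ of dimensions $L/4$ and $L/2$. At most $2^{0.15L}$ vectors have weight at most $L/50$. A given nonzero vector lies in $V$ with probability at most $2^{-L/2}$, and in $V'^{\perp}$ with probability at most $2^{-L/4}$. Since $2^{-0.35L}+2^{-0.1L}<1$, there is a pair for which neither $V$ nor $V'^\perp$ contains a nonzero vector of weight at most $L/50$. Let the $\cC_s$ be the cosets of $V'$ in $V$. Then (a) holds. Moreover, a uniform element of $\cC_s$ is uniformly distributed on any set of at most $L/50$ coordinates.

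For (b), write $Q_{i,\pm1}=(1-\tau_i)R_i+\tau_iR_{i,\pm1}$ with probability measures $R_i$ and $R_{i,\pm1}$. A draw from $Q_x$ then depends on $x$ only through its restriction to an independent random set $S$, which contains $i$ with probability $\tau_i$. The two averages agree conditionally on $|S|\le L/50$. Markov's inequality bounds the probability of the complement.
\end{proof}

\begin{lemma}[Sign of a sample mean]\label{lem:sign}
Consider a pool of $N+q$ symbols from $\{1,\dots,q\}$, with $N\ge9q$, whose empirical distribution satisfies $\bar u\ge1/(2q)$ at every symbol. Let $u_s$ be the empirical distribution of $q$ draws without replacement. Then, for every $g\in\mathbb R^q$,
\[
\Prob\big(\langle g,u_s-\bar u\rangle\le0\big)\ge0.04 .
\]
\end{lemma}

\begin{proof}
Assume $\langle g,\bar u\rangle=0$. Put $\sigma^2=\langle g^2,\bar u\rangle$ and $Y=q\langle g,u_s\rangle$. The case $\sigma=0$ is trivial. We have $\|g\|_\infty^2\le2q\sigma^2$, $\E Y=0$, and
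\[
\E Y^2=\frac{qN\sigma^2}{N+q-1}\ge0.9\,q\sigma^2 .
\]
The expectation of a convex function of $Y$ is at most its value under sampling with replacement \citep[Theorem 4]{hoeffding}. So
\[
\E Y^4\le q\langle g^4,\bar u\rangle+3q^2\sigma^4\le5q^2\sigma^4 .
\]
By the inequalities of H\"older and Cauchy--Schwarz,
\[
\frac{(\E Y^2)^{3/2}}{(\E Y^4)^{1/2}}\le\E|Y|=2\,\E\max(-Y,0)\le2\sqrt{\E Y^2\ \Prob(Y<0)} .
\]
Hence $\Prob(Y<0)\ge(\E Y^2)^2/(4\,\E Y^4)\ge0.81/20$.
\end{proof}

\begin{lemma}[Theorem 6.3 in \citealp{dl}]\label{lem:yat}
For a finite set $\cN_0$ of distributions there are a family $\mathcal A$ of at most $|\cN_0|^2$ events and an estimator $\widetilde\mu\in\cN_0$ such that, for every target $\nu$ and every sample,
\[
\TV(\widetilde\mu,\nu)\le3\,\TV(\nu,\cN_0)+2\max_{E\in\mathcal A}|\widehat\nu_n(E)-\nu(E)| .
\]
\end{lemma}

\end{document}
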